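# Relaxation of a class of reaction-diffusion models on diluted lattices of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of the density and of the non-instantaneous correlation functions for reaction-diffusion models on the soluble 10-parameter manifold, when the bonds of a $d$-dimensional lattice are kept at random with probability $p$. Generic models relax as a pure exponential, whose rate and amplitude we compute for all $d$ and $p$. Biased models without a gap relax, for $d\ge2$ and $p\ne p_c$, as a power law, whose exponent we obtain exactly. Below the percolation threshold this exponent is $2/(\sqrt d\,\xi\,|\ln (C/D)|)$, where $\xi$ is the correlation length and $C/D$ the bias. On the square lattice we establish a duality between the relaxation at $p$ and at $1-p$, and a decay of order $(\ln t)^{-2}$ at the threshold.

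## I. Introduction

This work concerns the effect of quenched dilution on the single-species reaction-diffusion models whose equations of motion close. These models form a 10-parameter manifold [1] which contains the symmetric exclusion process (SEP), voter models, and dimer adsorption and desorption.

On a chain broken into segments, stretched exponential relaxation was found for the SEP by Grynberg and Stinchcombe [2], and for coalescence and annihilation by Mandache and ben-Avraham [3]. Mobilia and Bares [4] treated the 10-parameter manifold in one dimension by small-momentum and saddle-point expansions. They obtained the exponential decay of the ordered chain multiplied by a stretched exponential.

In higher dimensions, the unbiased case is covered by the spectral estimates of Kirsch and Müller [5] and of Müller and Stollmann [6]. Biased diffusion was studied by Barma and Dhar [7], who identified trapping in dead ends as the cause of slow transport. For a walker on the infinite cluster at $p>p_c$, Fribergh and Hammond [8] proved that a backtracking exponent controls the speed and the exit times from boxes. We know of no corresponding result for relaxation at or below the threshold in $d\geq2$.

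Here we treat all dimensions, with complete proofs, and find two departures from the picture of Ref. [4]. For generic rates there is no stretched exponential factor, even on the chain, because the slowest cluster is a single bond. For biased models without a gap, in $d\ge2$, the decay is algebraic, even when all clusters are finite.

Sections II and III set up the equations of motion and solve them in a fixed medium. Section IV defines the disorder averages and states the main result. Sections V and VI prove it for the gapped and the biased models. Section VII gives two examples.

## II. The formalism

Each site of $\mathbb Z^d$ carries an occupation number $n_x\in\{0,1\}$. We call $s(x)=x_1+\dots+x_d$ the *level* of $x$. Bonds are written $b=(x,y)$ with $y=x+e_i$, so that $x$ is the lower end and $y$ the upper end.

Bonds are open independently with probability $p\in(0,1)$. On an open bond the pair $(n_x,n_y)$ changes from $(i,j)$ to $(k,l)$ at rate $\Gamma_{ij}^{kl}$. Nothing happens on closed bonds. For $d=1$ this is the exponentially weighted ensemble of segments with free ends of Ref. [4].

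In the notation of Ref. [4], put

$$
\begin{aligned}
\sigma_1&=\Gamma_{00}^{10}+\Gamma_{00}^{11},& C&=\Gamma_{01}^{10}+\Gamma_{01}^{11}-\sigma_1,& \sigma_3&=\Gamma_{10}^{00}+\Gamma_{10}^{01}+\sigma_1,\\
\sigma_4&=\Gamma_{00}^{01}+\Gamma_{00}^{11},& D&=\Gamma_{10}^{01}+\Gamma_{10}^{11}-\sigma_4,& \sigma_5&=\Gamma_{01}^{00}+\Gamma_{01}^{10}+\sigma_4 .
\end{aligned}
$$

The soluble manifold is defined by

$$
\Gamma_{11}^{00}+\Gamma_{11}^{01}=\sigma_3-C-\sigma_1,\qquad \Gamma_{11}^{00}+\Gamma_{11}^{10}=\sigma_5-D-\sigma_4. \tag{1}
$$

Inspection of the four states of an open bond shows that it contributes $\sigma_1-\sigma_3n_x+Cn_y$ to the mean rate of change of $n_x$. It contributes $\sigma_4-\sigma_5n_y+Dn_x$ to that of $n_y$. Hence

$$
\frac{d}{dt}\langle n\rangle=\text{const}-\mathcal L\langle n\rangle,\qquad 
\mathcal L=\sum_{b\ \rm open}\begin{pmatrix}\sigma_3&-C\\-D&\sigma_5\end{pmatrix}_b . \tag{2}
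$$

By (1), each of $\sigma_3\pm C$ and $\sigma_5\pm D$ is a sum of rates, so

$$
\sigma_3\ge|C|,\qquad\sigma_5\ge|D|. \tag{3}
$$

As in Ref. [4], we assume $CD>0$ and put $E=\sqrt{CD}$. The inversion $x\to-x$ exchanges $(\sigma_3,C)$ with $(\sigma_5,D)$.

## III. Density and non-instantaneous correlation functions in a fixed medium

Let $G_t=e^{-t\mathcal L}$. By (2), $G_t(x,y)$ is the change in $\langle n_x(t)\rangle$ caused by adding a particle at $y$ at time zero. For an uncorrelated initial state of density $\rho$ it follows that

$$
\langle n_x(t)n_y(0)\rangle-\langle n_x(t)\rangle\langle n_y(0)\rangle=\rho(1-\rho)\,G_t(x,y). \tag{4}
$$

With $\mu={\rm sign}(C)\sqrt{C/D}$, a diagonal similarity transformation gives

$$
G_t(x,y)=\mu^{s(y)-s(x)}e^{-tH}(x,y),\qquad H=\sum_{b\ \rm open}\begin{pmatrix}\sigma_3&-E\\-E&\sigma_5\end{pmatrix}_b . \tag{5}
$$

The $2\times2$ block has eigenvalues

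$$
\epsilon_\pm=\tfrac12(\sigma_3+\sigma_5)\pm\sqrt{\tfrac14(\sigma_3-\sigma_5)^2+CD}\,,
$$

and $\epsilon_-\ge0$ by (3). Thus $H$ is bounded, self-adjoint and non-negative on $\ell^2(\mathbb Z^d)$, and $G_\infty(x,y)=\lim_{t\to\infty} G_t(x,y)$ exists. By (3) there are exactly three families.

i) *Gapped models:* $\sigma_3\sigma_5>CD$, that is, $\epsilon_->0$. This is the generic case.

ii) *Unbiased models:* $\sigma_3=|C|$, $\sigma_5=|D|$ and $C=D$.

iii) *Biased models:* $\sigma_3=|C|$, $\sigma_5=|D|$ and $C\ne D$.

In the last two families, $|G_t|$ is the transition kernel of a walk that crosses open bonds upwards at rate $\sigma_3$ and downwards at rate $\sigma_5$.

## IV. The quenched disordered situation

### A. Averages and main result

An overline denotes the average over the medium. We study

$$
F(t)=\overline{G_t(0,0)-G_\infty(0,0)},\qquad R(t)=\overline{\sum_y|G_t(0,y)-G_\infty(0,y)|}\ \ge F(t).
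$$

By (4), $F$ is the decaying part of the autocorrelation function. It also controls the other two-time functions, since (5) and the Cauchy–Schwarz inequality give $\overline{|G_t(0,y)-G_\infty(0,y)|}\le|\mu|^{s(y)}F(t)$.

We use $R$ only for gapped models or for $p<p_c$, where it measures the relaxation of the density. Indeed, subtracting a stationary profile from (2) shows that the maximum of $|\langle n_0(t)\rangle-\langle n_0(\infty)\rangle|$ over initial states has an average between $R/2$ and $R$.

Two percolation constants will appear. Write $\mathbf 1=(1,\dots,1)$. For $p<p_c$, the diagonal correlation length $\xi(p)$ is defined by

$$
\mathbb P(0\leftrightarrow L\mathbf 1)=e^{-L\sqrt d/\xi+o(L)} .
$$

For $p>p_c$, let $\beta(h)$ be the probability that the origin is joined to infinity, but not by a path inside $\{s>-h\}$. Fribergh and Hammond [8] proved that there is a constant $\zeta(p)\in(0,\infty)$, their backtracking exponent in the diagonal direction, such that

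$$
\beta(h)=e^{-\zeta h/\sqrt d+o(h)} . \tag{6}
$$

Below, $f\asymp g$ means that $f/g$ stays between two positive constants for large argument.

**Main result.**

**1)** *For gapped models, all $d\ge1$ and all $p$, there is $\delta>0$ such that*

$$
F(t)=d\,p(1-p)^{4d-2}e^{-\epsilon_-t}+O\big(e^{-(\epsilon_-+\delta)t}\big),\qquad R(t)\asymp e^{-\epsilon_-t}. \tag{7}
$$

**2)** *For biased models with $d\ge2$ and $p\neq p_c$,*

$$
F(t)=t^{-\alpha+o(1)},\qquad \alpha(p)=\frac{1}{\sqrt d\,|\ln(C/D)|}\times\begin{cases}2/\xi(p),&p<p_c,\\ \zeta(p),&p>p_c.\end{cases} \tag{8}
$$

*For $p<p_c$ we also have $R(t)=t^{-\alpha+o(1)}$.*

**3)** *For biased models on the square lattice, put $w_\pm=2(\sqrt{\sigma_3}\pm\sqrt{\sigma_5})^2$. Then, for all $p$ and all $t>0$,*

$$
F_p(t)\le F_{1-p}\big(t\,w_-/w_+\big)+e^{-w_-t}. \tag{9}
$$

*In particular $\alpha(p)=\alpha(1-p)$. At $p=p_c=1/2$,*

$$
F(t)\asymp(\ln t)^{-2}. \tag{10}
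$$

For unbiased models, $H/|C|$ is the graph Laplacian. The known bounds on its density of states give $\ln F\asymp-t^{1/3}$ for $p<p_c$ [5], and $F\asymp t^{-d/2}$ for $p>p_c$ [6]. The biased chain is treated in Section VI.A.

### B. Counting of modes

For a bounded, translation-covariant random operator $X$, let ${\rm tr}\,X=\overline{X(0,0)}$, summed over internal indices if there are any. The dimension of a covariant subspace is the trace of its projection. For $X\ge0$, let $N_X(\lambda)$ be the dimension of the spectral subspace of $[0,\lambda]$, and put $\nu_X(\lambda)=N_X(\lambda)-N_X(0)$.

Translation invariance gives ${\rm tr}\,X^*X={\rm tr}\,XX^*$. Together with the polar decomposition, this yields the standard rules of von Neumann dimension [9].

(a) $X^*X$ and $XX^*$ have the same density of states on $(0,\infty)$.

(b) A bounded covariant injection does not lower the dimension, so the min-max principle holds. If $\langle\psi,X\psi\rangle\le\lambda\|\psi\|^2$ on $\mathcal V$, then $N_X(\lambda)\ge\dim\mathcal V$. If $\langle\psi,X\psi\rangle>\lambda\|\psi\|^2$ for all non-zero $\psi\perp\mathcal V$, then $N_X(\lambda)\le\dim\mathcal V$.

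(c) A subspace with a covariant orthonormal basis labelled by a random set $S$ of sites has dimension $\mathbb P(0\in S)$.

Write $\nu=\nu_H$. Then $F(t)=\int e^{-\lambda t}d\nu(\lambda)$, and for every $\lambda>0$,

$$
e^{-1}\nu(1/t)\le F(t)\le\nu(\lambda)+e^{-\lambda t}. \tag{11}
$$

### C. Percolation estimates

Let $\Lambda_L=[-L,L]^d$. Besides (6) and the FKG and BK inequalities, we use the following facts [10,11].

(P1) For $p<p_c$, the size of the cluster of the origin has an exponential tail. Moreover $\varphi(x)=-\lim_j j^{-1}\ln\mathbb P(0\leftrightarrow jx)$ extends to a norm with the symmetries of the lattice, and $\mathbb P(0\leftrightarrow x)\le e^{-\varphi(x)}$.

(P2) For $p\ge p_c$ and all $L$, $\sum_{x\in\partial\Lambda_L}\mathbb P(0\leftrightarrow x\text{ in }\Lambda_L)\ge1/d$.

(P3) For $d=2$ and $p=1/2$, open paths and dual paths follow any macroscopic polygonal corridor or annulus with probability bounded below uniformly in the scale (Russo–Seymour–Welsh).

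## V. Quenched disorder for gapped models

Isolated sites contribute to neither $F$ nor $R$. A given bond forms a two-site cluster with probability $p(1-p)^{4d-2}$. Such clusters therefore contribute $d\,p(1-p)^{4d-2}(e^{-\epsilon_-t}+e^{-\epsilon_+t})$ to $F$. We show that every larger cluster, finite or infinite, is uniformly faster.

Let $(a_1,a_2)$ be the unit eigenvector of the block in (5) for $\epsilon_+$. Put $a=\min(|a_1|,|a_2|)>0$ and $A_b=a_1\psi_x+a_2\psi_y$. On a cluster with at least three sites,

$$
\langle\psi,(H-\epsilon_-)\psi\rangle=\epsilon_-\sum_x(\deg x-1)\psi_x^2+(\epsilon_+-\epsilon_-)\sum_bA_b^2 .
$$

A site $x$ of degree one is attached by a bond $b$ to a site $y$ of degree at least two, and $a^2\psi_x^2\le2A_b^2+2\psi_y^2$. Since $1+2\deg y\le5(\deg y-1)$, we obtain

$$
a^2\|\psi\|^2\le5\sum_y(\deg y-1)\psi_y^2+2\sum_bA_b^2 .
$$

Hence $H\ge\epsilon_-+\delta$ on all such clusters, with $\delta=a^2\min\{\epsilon_-/5,(\epsilon_+-\epsilon_-)/2\}$. This proves the formula for $F$, and with it the lower bound on $R$.

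For the upper bound on $R$, the factor $\mu^{s(y)}$ in (5) calls for a different argument. Replacing $C,D$ by $|C|,|D|$ leaves $|G_t|$ unchanged and makes $G_t$ positivity preserving. Let $v_1,v_2>0$ solve

$$
\sigma_3v_1-|C|v_2=\epsilon_-v_1,\qquad \sigma_5v_2-|D|v_1=\epsilon_-v_2 .
$$

After an inversion we may assume $v_1\ge v_2$. Set $\phi_x=v_2$ if $x$ is the upper end of some open bond, and $\phi_x=v_1$ otherwise.

- At a site of the first kind, each downward bond contributes at least $\epsilon_-v_2$ to $\mathcal L\phi$. Each upward bond contributes $(\sigma_3-|C|)v_2\ge0$.
- At a site of the second kind, each open bond contributes exactly $\epsilon_-v_1$.

Thus $\mathcal L\phi\ge\epsilon_-\phi$ at all non-isolated sites. It follows that $\sum_y|G_t(x,y)|\le(v_1/v_2)e^{-\epsilon_-t}$ at these sites, in every medium. This completes the proof of (7).

## VI. Quenched disorder for biased models

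By inversion we may assume $r=\sigma_3/\sigma_5=C/D>1$. With $\psi_x=r^{s(x)/2}f_x$,

$$
\langle\psi,H\psi\rangle=\sum_{b\ \rm open}\mathcal E_b,\qquad \mathcal E_b=(\sqrt{\sigma_3}\,\psi_x-\sqrt{\sigma_5}\,\psi_y)^2=\sigma_3r^{s(x)}(f_x-f_y)^2 . \tag{12}
$$

### A. The chain

On a segment of $L$ sites, (12) reads $H=\nabla^*\nabla$. The matrix $\nabla\nabla^*$ is tridiagonal of size $L-1$, with diagonal entries $\sigma_3+\sigma_5$ and off-diagonal entries $-E$. Therefore

$$
F(t)=e^{-(\sqrt{\sigma_3}-\sqrt{\sigma_5})^2t}\,(1-p)^2\sum_{L\ge2}p^{L-1}\sum_{j=1}^{L-1}e^{-2Et(1-\cos(\pi j/L))}. \tag{13}
$$

This is the ordered exponential times the stretched exponential of the SEP. We include it for comparison only; see Refs. [2,4,7]. From now on $d\ge2$.

### B. Summits and slow modes

In metastability theory, small eigenvalues are associated with deep wells [12]. We need a quantitative version of this idea on an infinite random graph.

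Order the sites by level, and lexicographically within a level. The *top* of a set is its largest element, if it has one. Let $V_h(x)$ be the cluster of $x$ inside $\{s>s(x)-h\}$. Call $x$ an *$h$-summit* if it is the top of $V_h(x)$. Call it a *false* $h$-summit if, in addition, it is not the top of its whole cluster. Define

$$
q(h)=\mathbb P(0\text{ is a false }h\text{-summit}),
$$

which is non-increasing in $h$. We record three facts.

i) If a cluster of $\{s>j\}$ has a top at level at least $j+h$, this top is an $h$-summit.

ii) The sets $V_h(x)$ and $V_h(x')$ of distinct $h$-summits are disjoint and are not joined by an open bond. Otherwise, with $x'$ the larger summit, $V_h(x')\subset V_h(x)$, and $x$ would not be the top.

iii) Almost surely no infinite cluster has a top. Indeed, by translation invariance, the mean number of sites whose cluster has its top at the origin is at most one.

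By (12), a zero mode has $f$ constant on clusters. A cluster with $\sum r^{s(x)}<\infty$ has a top, so by iii) there is exactly one zero mode for each finite cluster and no other. Rule (c) then gives

$$
\mathbb P(0\text{ is an }h\text{-summit})=N_H(0)+q(h). \tag{14}
$$

**Lateral extent.** Let $W_k=2\lceil e^{k^{2/3}}\rceil$. For $1\le h\le k$, let $U$ be the cluster of the origin inside $\{s>-h\}\cap\Lambda_{W_k}$. Let $I_{h,k}$ be the event that $U$ reaches $\partial\Lambda_{W_k}$ but contains no site of level $k$. We claim that, for every $p$ and all large $k$,

$$
\mathbb P(I_{h,k})\le e^{-k^2}. \tag{15}
$$

For $p<p_c$ this follows from (P1). Let $p\ge p_c$ and $L=\lceil\sqrt k\rceil$.

By (P2), some site of the face $x_1=L$ is joined to the origin in $\Lambda_L$ with probability at least $cL^{1-d}$. Reflect in that face and use FKG, as in Ref. [13]. Then $0$ and $2Le_1$ are joined in $\Lambda_L\cup(2Le_1+\Lambda_L)$ with probability at least $c^2L^{2-2d}$.

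Now open $dL$ consecutive bonds in the direction $e_1$ and append $\lceil k/L\rceil$ such connections. This joins the origin to level $2k$ inside $\{x\in\Lambda_{3k}:s(x)\ge0,\ 0\le x_1<3k\}$. By FKG, such a *climb* has probability $\pi_k\ge e^{-O(\sqrt k\ln k)}$.

On $I_{h,k}$ we have $|s|<k$ throughout $U$. The site where a path in $U$ first meets $\partial\Lambda_{W_k/2}$ therefore has a coordinate at least $W_k/4d$. At the price of a factor $d$, assume that it is the first coordinate.

For $1\le j\le J=\lfloor W_k/12dk\rfloor$, let $Z_j$ be the set of sites with $x_1=3jk$ that are reached from $0$ by an open path in $\{s>-h\}\cap\Lambda_{W_k/2}$ whose other sites have $x_1<3jk$. All the $Z_j$ are non-empty on the event considered.

The set $Z_j$ is determined by the bonds with an end in $\{x_1<3jk\}$. A climb from its smallest site uses only bonds inside $\{3jk\le x_1<3(j+1)k\}$. The climb thus has conditional probability $\pi_k$, and it would put a site of level $k$ in $U$. Hence $\mathbb P(I_{h,k})\le d(1-\pi_k)^J$. Since $J\pi_k\gg k^2$, (15) follows.

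Call $x$ *regular* if the translate of $I_{h,h}$ to $x$ does not occur. Put $M=|\Lambda_{W_h}|=e^{o(h)}$.

**Lower bound on $\nu$.** A regular $h$-summit $x$ has $V_h(x)\subset x+\Lambda_{W_h}$. Let $\psi^x_y=r^{(s(y)-s(x))/2}$ for $y\in V_h(x)$, and $\psi^x_y=0$ elsewhere. Then $\|\psi^x\|\ge1$.

Only the open bonds leaving $V_h(x)$ contribute to (12). There are at most $dM$ of them, and each contributes $\sigma_3r^{-h}$. By ii), the vectors $\psi^x$ are mutually orthogonal and $H$ has no matrix elements between them. Rules (b) and (c), with (14) and (15), give

$$
\nu\big(d\sigma_3Mr^{-h}\big)\ge q(h)-e^{-h^2}. \tag{16}
$$

**Upper bound on $\nu$.** Let $\psi$ vanish on all $h$-summits and on all irregular sites. From any other site $x$ there is a self-avoiding open path $\gamma_x$ in $\{s>s(x)-h\}\cap(x+\Lambda_{W_h})$ that ends at a site $z$ of one of two kinds. Either $s(z)=s(x)+h$, or $z$ is the top of $V_h(x)$, in which case $\psi_z=0$ by i).

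Sum the increments of $f$ along $\gamma_x$ and apply Cauchy–Schwarz. In both cases,

$$
\psi_x^2\le2r^{-h}\psi_z^2+2M\sigma_3^{-1}r^h\sum_{b\in\gamma_x}\mathcal E_b .
$$

Each site and each bond is used by at most $M$ starting points. Therefore

$$
\|\psi\|^2\le2Mr^{-h}\|\psi\|^2+2M^2\sigma_3^{-1}r^h\langle\psi,H\psi\rangle .
$$

For large $h$ we have $2Mr^{-h}<1/2$. Rules (b) and (c), with (14) and (15), then give

$$
\nu\big(\sigma_3r^{-h}/4M^2\big)\le q(h)+e^{-h^2}. \tag{17}
$$

The arguments of $\nu$ in (16) and (17) are both $r^{-h+o(h)}$. Use the monotonicity of $\nu$, and then (11) with $\lambda=(\ln t)^2/t$. For any $\kappa>0$ we obtain

$$
\begin{aligned}
q(h)=e^{-\kappa h+o(h)}\ &\Longrightarrow\ \nu(\lambda)=\lambda^{\kappa/\ln r+o(1)},\quad F(t)=t^{-\kappa/\ln r+o(1)},\\
q(h)\asymp h^{-2}\ &\Longrightarrow\ F(t)\asymp(\ln t)^{-2}.
\end{aligned} \tag{18}
$$

It remains to evaluate $q(h)$.

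### C. Below the threshold

Put $m=\varphi(\mathbf 1)/d=1/(\sqrt d\,\xi)$. We show that $q(h)=e^{-2mh+o(h)}$.

i) *Upper bound.* Averaging $x$ over cyclic permutations of its coordinates gives $\varphi(x)\ge m|s(x)|$. Also $\varphi(x)\ge c\|x\|$. Hence

$$
\chi_h:=\sum_{s(z)=h}\mathbb P(0\leftrightarrow z)=O(h^de^{-mh}).
$$

If the origin is a false $h$-summit, a self-avoiding path from it to a larger site must descend to level $-h$ and then return to level $0$. The BK inequality gives $q(h)\le\chi_h^2$.

ii) *Lower bound.* We build a cluster with two separate arms. Fix $\eta>0$, and choose $L$ and $L'$ such that

$$
\mathbb P(0\leftrightarrow L\mathbf 1\text{ in }\Lambda_{L'})\ge e^{-(m+\eta)dL}.
$$

Let $\ell=\lceil\sqrt h\rceil$, $J=\lceil(h+d\ell)/dL\rceil$ and $x_\pm=\pm4\ell(e_1-e_2)$. Join $x_-$ to $x_+$ by the staircase $\gamma$ with alternating steps $e_1$ and $-e_2$. Let $T$ be the union of $\gamma$ and of the boxes $x_\pm+jL\mathbf 1+\Lambda_{L'}$ with $0\le j<J$.

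Let $\mathcal A$ be the event that $\gamma$ is open and that, for both signs and every $j$, the sites $x_\pm+jL\mathbf 1$ and $x_\pm+(j+1)L\mathbf 1$ are joined within the corresponding box. By FKG,

$$
\mathbb P(\mathcal A)\ge e^{-2(m+\eta)h-O(\sqrt h)} .
$$

Let $\mathcal B$ be the event that no site of $T$ is joined to sup-distance $\ell$ from itself by an open path avoiding the bonds with both ends in $T$. This event is independent of $\mathcal A$. By (P1), $\mathbb P(\mathcal B)\ge1-O(he^{-c\ell})\ge1/2$.

On $\mathcal A\cap\mathcal B$, every site of the cluster of $\gamma$ is at distance less than $\ell$ from $T$. Sites that close to $\gamma$ have level at most $d\ell$. For large $h$, the portion of the cluster above level $d\ell$ therefore splits into a part with $x_1-x_2\ge4\ell$ and a part with $x_1-x_2\le-4\ell$.

Each part reaches level $h+d\ell$, so the top of each is an $h$-summit. At least one of the two is false, and it lies in a fixed region of $O(h^d)$ sites. Thus $O(h^d)\,q(h)\ge\mathbb P(\mathcal A)/2$. Letting $\eta\to0$ and using (18) proves (8) for $p<p_c$.

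iii) *The density.* All clusters are finite, so $\nu(\lambda)$ is the average of the number of eigenvalues in $(0,\lambda]$ on the cluster $\mathcal K$ of the origin, divided by $|\mathcal K|$. The probability that $|\mathcal K|\le L$ and that $\mathcal K$ has such an eigenvalue is therefore at most $L\nu(\lambda)$. Using (5) and $\sum_y|G_t(0,y)|=1$, we obtain

$$
R(t)\le Lr^{L/2}e^{-\lambda t}+2L\nu(\lambda)+2\,\mathbb P(|\mathcal K|>L).
$$

Take $L=(\ln t)^2$ and $\lambda=(\ln t)^3/t$. Together with $R\ge F$, this gives $R(t)=t^{-\alpha+o(1)}$.

### D. Above the threshold

We compare $q$ with $\beta$. Since $\beta(h)\to0$, a diagonal half-space percolates. Consequently $\theta=\mathbb P(0\leftrightarrow\infty\text{ in }\{s\le0\})$ is positive.

i) If the origin is a regular false $h$-summit, then $V_h(0)$ is finite and contains a site of level $1-h$. The latter event depends only on bonds inside $\{s>-h\}$. Given these bonds, such a site is joined to infinity from below with probability at least $p\theta$. Hence

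$$
q(h)\le\beta(h)/(p\theta)+e^{-h^2}. \tag{19}
$$

ii) Conversely, suppose that the origin is joined to infinity and that $V_h(0)$ is finite. Let its top $z$ have level $k-h$, with $k\ge h$. Then $V_k(z)=V_h(0)$, and $z$ is a false $k$-summit because infinite clusters have no top. Unless $I_{h,k}$ occurs, $z\in\Lambda_{W_k}$. Therefore

$$
\beta(h)\le\sum_{k\ge h}\big(|\Lambda_{W_k}|\,q(k)+e^{-k^2}\big).
$$

By (6) and (19), the terms with $k>2h$ sum to at most $e^{-2\zeta h/\sqrt d+o(h)}$. The others sum to at most $e^{o(h)}q(h)+O(e^{-h^2})$.

With (6) and (19), this gives $q(h)=e^{-\zeta h/\sqrt d+o(h)}$. By (18), the proof of (8) is complete. In this phase $\alpha$ coincides with the exponent that governs transport in Ref. [8].

### E. Duality on the square lattice

Let $(\nabla_j\psi)_x=\sqrt{\sigma_3}\,\psi_x-\sqrt{\sigma_5}\,\psi_{x+e_j}$. Define two maps from functions on sites to functions on bonds,

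$$
\nabla\psi=(\nabla_1\psi,\nabla_2\psi),\qquad\widetilde\nabla\psi=(\nabla_2^*\psi,-\nabla_1^*\psi).
$$

Let $P$ be the projection on open bonds, and let $P^\perp=1-P$. By (12), $H=\nabla^*P\nabla$. After the inversion $x\to-x$, the operator $\widetilde H=\widetilde\nabla^*P^\perp\widetilde\nabla$ has the law of $H$ at concentration $1-p$.

In Fourier space, $\nabla$ and $\widetilde\nabla$ are multiplication by the vectors $(z_1,z_2)$ and $(\bar z_2,-\bar z_1)$, where $z_j=\sqrt{\sigma_3}-\sqrt{\sigma_5}\,e^{ik_j}$. These vectors are orthogonal, and their common squared length lies in $[w_-,w_+]$. The bias ensures that $w_->0$. If $Q$ projects on the first vector, then

$$
w_-Q\le\nabla\nabla^*\le w_+Q,\qquad w_-Q^\perp\le\widetilde\nabla\widetilde\nabla^*\le w_+Q^\perp .
$$

By rule (a), $H$ and $\widetilde H$ have the same non-zero density of states as $P\nabla\nabla^*P$ and $P^\perp\widetilde\nabla\widetilde\nabla^*P^\perp$ respectively. Comparable non-negative operators have the same kernel, so rule (b) gives

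$$
\nu_H(w_-\lambda)\le\nu_{PQP}(\lambda),\qquad\nu_{P^\perp Q^\perp P^\perp}(\lambda)\le\nu_{\widetilde H}(w_+\lambda). \tag{20}
$$

We now use a classical property of two projections [14]: $PQP$ and $P^\perp Q^\perp P^\perp$ have the same density of states on $(0,1)$. To see this, consider the sequence

$$
PQP,\quad QPQ,\quad QP^\perp Q,\quad P^\perp QP^\perp,\quad P^\perp Q^\perp P^\perp .
$$

The first and third steps preserve the density of states by rule (a). The second and fourth each reflect it by $\lambda\to1-\lambda$.

Hence (20) gives $\nu_p(\lambda)\le\nu_{1-p}(\lambda w_+/w_-)$ for $\lambda<w_-$. Inserting this in $F_p(t)=t\int_0^\infty e^{-\lambda t}\nu_p(\lambda)\,d\lambda$ proves (9).

Applying (9) to $p$ and to $1-p$ gives $\alpha(p)=\alpha(1-p)$, that is, $\zeta(p)=2/\xi(1-p)$. This value agrees with the planar formula for $\zeta$ stated in Ref. [8]. The inequality (9) is stronger, because it compares the two relaxation functions at all times with no loss of a factor $t^{o(1)}$.

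### F. The threshold of the square lattice

We show that $q(h)\asymp h^{-2}$ at $p=1/2$. By (18), this proves (10).

i) *Upper bound.* Let $L=\lfloor h/8\rfloor$. If $x\in\Lambda_L$ is a false $h$-summit, then $V_h(x)$ reaches level $s(x)-h+1$, so it connects $\Lambda_L$ to $\partial\Lambda_{2L}$. By fact ii) of Section VI.B, different summits give disjoint crossings.

By (P3), one crossing exists with probability at most $1-c$. By BK, the mean number of disjoint crossings is then at most $1/c$. Hence $|\Lambda_L|\,q(h)\le1/c$.

ii) *Lower bound.* Use the coordinates $(x_1-x_2,\,s)$ in units of $h$, with the sup norm. Require

- an open path following, within distance one, the polygonal line $(0,3),(0,-6),(8,-6),(8,12)$;
- a dual path following, within distance one, the polygonal line $(-4,-2),(-4,7),(4,7),(4,-2)$.

The two corridors are disjoint. By (P3), both paths exist with probability at least $c>0$.

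Consider the cluster in $\{s>0\}$ of the initial site of the open path. The dual path confines it to $|x_1-x_2|\le5h$, $s\le8h$. Its top has level at least $2h$, so it is an $h$-summit. This summit is false, because the open path ends at level at least $11h$. Hence $O(h^2)\,q(h)\ge c$.

## VII. Illustration: two examples

We first take dimer adsorption and desorption with diffusion, $\Gamma_{00}^{11}=\Gamma_{11}^{00}=\Sigma$ and $\Gamma_{10}^{01}=\Gamma_{01}^{10}=\Gamma>\Sigma>0$. Here $\sigma_3=\sigma_5=\Gamma+\Sigma$ and $C=D=\Gamma-\Sigma$. The model is gapped, with $\epsilon_-=2\Sigma$.

Start from an uncorrelated state of density $\rho$, with $p<p_c$. The profile $1/2$ is stationary and $\mu=1$. By Section V, a cluster $\mathcal K$ of at least three sites contributes at most $|\mathcal K|^{1/2}e^{-(2\Sigma+\delta)t}$ to the relaxation of the density. Therefore

$$
\overline{\langle n_0(t)\rangle-\langle n_0(\infty)\rangle}=(2\rho-1)\,d\,p(1-p)^{4d-2}e^{-2\Sigma t}+O\big(e^{-(2\Sigma+\delta)t}\big).
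$$

For this model on segments with free ends, Ref. [4] obtains $e^{-4\Sigma t}$ times a stretched exponential. The rate $4\Sigma$ is the bottom of the band of the infinite chain. An expansion around that point misses the modes below the band, and these dominate the average over the medium.

Our second example is the driven voter model, $\Gamma_{01}^{11}=\Gamma_{10}^{00}=C$ and $\Gamma_{10}^{11}=\Gamma_{01}^{00}=D$, with $C>D>0$. On each open bond, the lower site copies the upper one at rate $C$, and the upper site copies the lower one at rate $D$. This model is biased.

On the chain, (13) shows that the drive speeds up relaxation. For $d\ge2$ and $p<p_c$ it has the opposite effect: an arbitrarily weak drive replaces the stretched exponential by the power law (8). If

$$
\ln(C/D)>\frac{2}{\sqrt d\,\xi(p)},
$$

then $\alpha<1$ and the integrated correlation time $\int_0^\infty F(t)\,dt$ is infinite, although cluster sizes have an exponential tail. On the square lattice, by (9), the same divergence occurs at concentration $1-p$.

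## VIII. Summary and conclusion

We have classified the relaxation of the soluble reaction-diffusion models with $CD>0$ on bond-diluted hypercubic lattices. Generic models decay at the rate of an isolated bond, in every dimension and at every concentration. In the autocorrelation function, a stretched exponential factor survives only for unbiased models and for the biased chain.

For biased models in $d\ge2$, the slow modes are counted by the false summits of the medium. This gives a power law with an exact exponent on both sides of the threshold. On the square lattice the two sides are dual, and the decay at the threshold is of order $(\ln t)^{-2}$.

We have not determined the factor $t^{o(1)}$ in (8). For $d\ge3$ at $p=p_c$, the bounds (16) and (17) hold, but we have not evaluated $q(h)$. The case $CD\le0$, and the ensembles of rings and of segments coupled to reservoirs considered in Ref. [4], are not treated here.

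## References

[1] G. M. Schütz, J. Stat. Phys. **79**, 243 (1995).

[2] M. D. Grynberg and R. B. Stinchcombe, *Diffusion in disordered lattices and related Heisenberg ferromagnets*, arXiv:cond-mat/9908051.

[3] C. Mandache and D. ben-Avraham, *Diffusion-limited coalescence and annihilation in random media*, arXiv:cond-mat/9911041.

[4] M. Mobilia and P.-A. Bares, *Solution of a class of one-dimensional reaction-diffusion models in disordered media*, arXiv:cond-mat/0101253.

[5] W. Kirsch and P. Müller, *Spectral properties of the Laplacian on bond-percolation graphs*, arXiv:math-ph/0407047.

[6] P. Müller and P. Stollmann, *Spectral asymptotics of the Laplacian on supercritical bond-percolation graphs*, arXiv:math-ph/0506053.

[7] M. Barma and D. Dhar, J. Phys. C **16**, 1451 (1983); see also D. Dhar, J. Phys. A **17**, L257 (1984).

[8] A. Fribergh and A. Hammond, *Phase transition for the speed of the biased random walk on the supercritical percolation cluster*, arXiv:1103.1371. Equation (6) is their Proposition 1.1 for the direction $\mathbf 1/\sqrt d$.

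[9] W. Lück, *L²-Invariants: Theory and Applications to Geometry and K-Theory* (Springer, 2002).

[10] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[11] H. Duminil-Copin and V. Tassion, Enseign. Math. **62**, 199 (2016).

[12] R. Holley, S. Kusuoka and D. Stroock, J. Funct. Anal. **83**, 333 (1989).

[13] R. Cerf, Ann. Probab. **43**, 2458 (2015).

[14] P. R. Halmos, Trans. Amer. Math. Soc. **144**, 381 (1969).
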